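# Quantum Gases in Boxes with Invisible Walls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Observing the critical correlations of a Bose gas out to a distance $\ell$ takes about $(\ell/\lambda)^6$ atoms in a harmonic trap and $(\ell/\lambda)^3$ in a box, where $\lambda$ is the thermal wavelength. We prove that order $(\ell/\lambda)^2$ atoms are enough. We give an explicit static potential, a flat floor enclosed by thin lattice walls, in which an ideal gas has the correlations of the infinite three-dimensional gas to any prescribed accuracy. No trap and no interaction can lower the exponent 2.

Optical boxes [1] are attractive for the study of critical phenomena because they bring a whole cloud to its critical point at once. Navon, Smith and Hadzibabic [2] quantified this advantage for Bose–Einstein condensation. For the ideal gas they found that observing correlations on a lengthscale $\ell$ requires

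$$N_{\rm harm}=1.202\,\pi^3(\ell/\lambda)^6,\qquad N_{\rm box}\approx2.612\,(\ell/\lambda)^3 .$$

For an interacting gas in a potential $\propto r^p$, trap-size scaling [3,4] gives the exponent $3+3/(p\nu)$, where $\nu\approx0.67$. Critical scaling has been measured in harmonic traps [5,6], and the effect of conventional walls on the critical ideal gas has been worked out [7]. To our knowledge, no exponent below 3 has been obtained.

The exponent 3 is unavoidable if an entire cube of side $\ell$ must be observed. However, a thin rod of length $\ell$ already contains every separation up to $\ell$, and the rest of the cloud serves only as its surroundings. Here we replace those surroundings by a wall of logarithmic thickness. This lowers the exponent to 2. We also show that thinning the observed region cannot achieve this in any trap whose potential stays at or above the chemical potential, which is the setting of Ref. [2].

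We draw on several neighbouring fields. Modified boundaries are used to reduce finite-size effects in lattice models and quantum simulators [8–10]. Wilson's chain [11] and optimal finite-difference grids [12] replace a continuum by logarithmically many discrete elements. Oscillating potentials mimic coordinate changes in quantum cloaking [13], and our wall is a ramped version of a self-isospectral lattice [14]. The new elements are a continuum wall with a proven error bound at all wavelengths, and the resulting count of atoms.

## Making invisible walls

We measure lengths in units of $\lambda$ and energies in units of $\hbar^2/(2m\lambda^2)$, so that $\beta=1/(4\pi)$. The letters $C$ and $c$ denote positive absolute constants, which may change from line to line.

The one-body density matrix of a grand-canonical ideal gas is

$$G(\mathbf r,\mathbf r')=\sum_{q\ge1}e^{q\beta\mu}K_{q\beta}(\mathbf r,\mathbf r'),\tag{1}$$

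where $K_t$ is the kernel of $e^{-t(-\nabla^2+V)}$. In infinite space it becomes

$$G^{\rm hom}_\mu(r)=\sum_{q\ge1}e^{q\beta\mu}q^{-3/2}e^{-\pi r^2/q},\qquad r=|\mathbf r-\mathbf r'| .$$

The critical function $G_{\rm c}=G_0^{\rm hom}$ lies between $c/(1+r)$ and $C/(1+r)$. It equals $n_{\rm c}=\zeta(3/2)\approx2.612$ at $r=0$ and decays as $1/r$.

The observed region, or *window*, is a cuboid $\Omega$ centred at the origin, with sides $\ell=L_1\ge L_2\ge L_3\ge1$. Given a small accuracy parameter $\delta$, we set

$$\Lambda=\ln(1/\delta),\qquad \gamma=\frac{\pi}{8\Lambda},\qquad D=\frac{\ell}{\delta},\qquad B(y)=1+\delta e^{\gamma y}.$$

The wall potential at depth $y\ge0$ is

$$W=\frac{(\sqrt\rho\,)''}{\sqrt\rho},\qquad \rho(y)=B(y)^{\min(y,1)\sin\pi y}.\tag{2}$$

For $y\le0$ we take $\rho=1$ and $W=0$. The wall ends at the depth $w$ defined by $I_0(\ln B(w))=\gamma D$, where $I_0$ is the modified Bessel function. The full trap is

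$$V(\mathbf r)=\sum_{i=1}^3W(|x_i|-a_i),\qquad a_i=L_i/2+\Lambda,\tag{3}$$

with hard walls at $|x_i|=a_i+w$. The floor is exactly flat in $\Omega$, and $W$ is a superlattice of period $2\lambda$ whose depth grows outwards.

Writing a one-dimensional wavefunction as $\sqrt\rho\,u$ turns its norm into $\int\rho|u|^2$ and its energy into $\int\rho|u'|^2$. The energy is therefore positive, even though $W$ has negative wells.

At frozen $B$, both $\rho$ and $1/\rho$ average over a period to $J=I_0(\ln B)$. Long waves thus see free space stretched by the factor $J(y)$. Since $J$ grows exponentially, a thin wall stands in for a region of depth $D$. Box 1 gives the precise statements.

### Box 1: Characterizing the wall

Throughout, $\delta$ is smaller than an absolute constant $\delta_0$.

**(a) Size.** We have $0<(\ln B)'<\gamma$. Hence, on any interval of length 2 in the wall, $\int\rho$ and $\int\rho^{-1}$ lie between $cJ$ and $CJ$, with $J$ evaluated anywhere in the interval. Moreover,

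$$(\ln J)'=\gamma\,(1-1/B)\,\frac{I_1(\ln B)}{I_0(\ln B)}$$

lies in $(0,\gamma)$. It exceeds $\gamma/7$ beyond $y_0=\Lambda/\gamma$, where $B\ge2$. For $y\le y_0$ we have $1/2\le\rho\le2$.

Since $J(w)=\gamma D\ge\gamma/\delta$, we have $w\ge y_0+2/\gamma$. Using also $\Lambda\le\ln D$, we obtain

$$w\le C\Lambda\ln D,\qquad \int_0^y\rho^{\pm1}\le C\big(\Lambda^2+De^{-\gamma(w-y)/7}\big)\quad(0\le y\le w).\tag{4}$$

The integral of $\rho$ over $[w-2/\gamma,\,w-1/\gamma]$ and that of $\rho^{-1}$ over $[w-1/\gamma,\,w]$ both exceed $cD$. Therefore

$$\int_0^w\frac{dy}{\rho(y)}\int_0^y\rho(y')\,dy'\ge cD^2.\tag{5}$$

Finally, $\sqrt\rho$ is continuously differentiable and $\ln B(w)\le C\ln D$, so $|W|\le C\ln^2D$ for $y\le w$.

**(b) Reflection.** Continue the wall to $y=\infty$, and consider the energy $-\kappa^2$ with $|\arg\kappa|\le\pi/3$. The Schrödinger equation becomes

$$u'=-\kappa j/\rho,\qquad j'=-\kappa\rho u.\tag{6}$$

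Call a nonzero solution *decaying* if $\int_0^\infty(|\rho||u|^2+|j|^2/|\rho|)<\infty$, and define $R(y)=(u-j)/(u+j)$ for it. In the flat region $u\propto e^{-\kappa y}+R(0)e^{\kappa y}$, so $R(0)$ is the reflection coefficient.

**Lemma.** *We have $|R(0)|<1$ for all such $\kappa$, and $|R(0)|\le C\delta$ if $|\kappa|\le1$.*

*Proof.* Along with $\rho$, consider the complex profiles

$$\rho_z(y)=(1+ze^{\gamma y})^{\sin\pi y},\qquad z\neq0,\quad|\arg z|\le\pi/8 .$$

They satisfy $|\arg\rho_z|\le\pi/8$, and $\pi/3+\pi/8<\pi/2$. For any of these profiles, the form $\int_0^\infty\rho(\kappa^{-1}u'\bar v'+\kappa u\bar v)$ is therefore coercive on the Sobolev space with weight $|\rho|$. Equating it to $\bar v(0)$ and applying the Lax–Milgram theorem gives a decaying solution with $j(0)=1$. The ratio $\rho_z/\rho_1$ is bounded, bounded away from zero, and analytic in $z$ in the supremum norm. So this solution is analytic in $z$.

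Equation (6) gives

$$\frac{d}{dy}\operatorname{Re}(j\bar u)=-\operatorname{Re}(\kappa\rho)|u|^2-\operatorname{Re}(\kappa/\rho)|j|^2<0 .$$

For a decaying solution $j\bar u$ is integrable, so $\operatorname{Re}(j\bar u)>0$ everywhere. This implies $|R(y)|<1$. It also implies $u(0)\ne0$, so the decaying solution is unique up to a factor.

Now let $|\kappa|\le1$, and write $F(z)$ for $R(0)$ in the profile $\rho_z$. Equation (6) yields

$$R'=\kappa\left[(\rho+\rho^{-1})R+\tfrac12(\rho-\rho^{-1})(1+R^2)\right].$$

For $|z|\le1$ we have $\rho_z=1+O(|z|)$ on $[0,1]$, and hence $R(0)=e^{-2\kappa}R(1)+O(|z|)$. The physical profile obeys the same relation with error $O(\delta)$, and it equals $\rho_\delta$ for $y\ge1$. Its reflection coefficient is therefore $F(\delta)+O(\delta)$.

The key identity is

$$\rho_z(y+1)=1/\rho_{ze^\gamma}(y).$$

Inverting $\rho$ exchanges $u$ and $j$ in Eq. (6), which reverses the sign of $R$. Thus $R(1)=-F(ze^\gamma)$, and

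$$F(z)+e^{-2\kappa}F(ze^\gamma)=O(|z|).\tag{7}$$

The function $f(s)=e^{-2\kappa s}F(\delta e^{\gamma s})$ is analytic on the rectangle $|\operatorname{Re}s|\le1/2$, $|\operatorname{Im}s|\le\Lambda$, because $\gamma\Lambda=\pi/8$. There $|f(s)|\le e^{1+2|\operatorname{Im}s|}$. Integrating around the rectangle gives

$$F(\delta)=\frac1{2i}\oint\frac{f(s)}{\sin\pi s}\,ds .$$

The horizontal sides contribute at most $Ce^{-(\pi-2)\Lambda}\le C\delta$. By Eq. (7), the vertical sides contribute at most

$$\int_{-\Lambda}^{\Lambda}\frac{|f(\frac12+i\tau)+f(-\frac12+i\tau)|}{2\cosh\pi\tau}\,d\tau\le C\delta\int_{-\infty}^{\infty}\frac{e^{2|\tau|}}{\cosh\pi\tau}\,d\tau\le C\delta .\qquad\blacksquare$$

## Critical correlations with fewer atoms

We can now state the main result.

**Theorem 1.** *Let $\delta\le\delta_0$. In the trap (3), for every $\mu\le0$ and all $\mathbf r,\mathbf r'\in\Omega$,*

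$$\big|G(\mathbf r,\mathbf r')-G^{\rm hom}_\mu(r)\big|\le C\delta\,G_{\rm c}(r).\tag{8}$$

*The mean number of atoms in the whole trap, walls included, satisfies*

$$\bar N\le n_{\rm c}L_1L_2L_3+C\Lambda L_1L_2\ln^2D+C\Lambda^3D^2.\tag{9}$$

At any fixed accuracy this gives the following atom numbers.

| Window | Upper bound on $\bar N$ |
|---|---|
| Rod, $\ell\times\sqrt\ell\times\sqrt\ell$ or thinner | $O(\ell^2)$ |
| Sheet, $\ell\times\ell\times1$ | $O(\ell^2\ln^2\ell)$ |
| Cube, $\ell\times\ell\times\ell$ | $2.612\,\ell^3+O(\ell^2\ln^2\ell)$ |

For the rod, the explicit dependence on the accuracy is $\bar N\le C(\ell/\delta)^2\ln^3(1/\delta)$. For the cube, the estimate $N_{\rm box}$ of Ref. [2] is attained with bulk correlations right up to the faces, where a hard wall would force $G$ to vanish.

We prove the theorem in three steps. The trap is separable, so $K_t$ is a product of three one-dimensional kernels $p_t$. We write $p_t^\infty$ for the kernel with infinitely continued walls and $p_t^0$ for the free kernel. Superscripts on $K_t$ have the same meaning. In the first two steps, $x$ and $x'$ lie in a window side $[-L/2,L/2]$, where $\rho=1$, and $a=L/2+\Lambda$.

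**Infinite walls.** Put $\mathcal R=R(0)e^{-2\kappa\Lambda}$. For $|\kappa|\le1$ the Lemma gives $|\mathcal R|\le C\delta$. For $|\kappa|\ge1$ the same bound holds because $\operatorname{Re}\kappa\ge1/2$.

For $x\ge x'$, the resolvent kernel built from the two decaying solutions is

$$g_\kappa(x,x')=\frac{e^{-\kappa(x-x')}}{2\kappa}\,\frac{(1+\mathcal Re^{-\kappa(L-2x)})(1+\mathcal Re^{-\kappa(L+2x')})}{1-\mathcal R^2e^{-2\kappa L}} .\tag{10}$$

The second fraction is $1+O(\delta)$. We recover the heat kernel from

$$p_t^\infty=\frac1{2\pi i}\int e^{\kappa^2t}g_\kappa\,2\kappa\,d\kappa ,$$

integrating along the rays $\arg\kappa=\pm\pi/3$, $|\kappa|\ge t^{-1/2}$, joined by an arc of radius $t^{-1/2}$. On this contour $\operatorname{Re}\kappa\ge1/(2\sqrt t)$, and on the rays $\operatorname{Re}\kappa^2=-|\kappa|^2/2$. Hence

$$|p_t^\infty-p_t^0|\le C\delta\,t^{-1/2}e^{-|x-x'|/(2\sqrt t)} .$$

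The Gaussian $p^0_t$ obeys the same bound without the factor $\delta$. Multiplying the three directions, we find

$$|K^\infty_{q\beta}-K^0_{q\beta}|\le C\delta\,q^{-3/2}e^{-r/\sqrt q}.\tag{11}$$

The sum of the right-hand side over $q$ is at most $C\delta/(1+r)$.

**Finite walls.** The hard walls lower the kernel by $\Delta p_t=p_t^\infty-p_t\ge0$. For real $\kappa>0$, consider the Laplace transform $\Delta g_\kappa=\int_0^\infty e^{-\kappa^2t}\Delta p_t\,dt$.

In the $u$ representation, $\Delta g_\kappa$ solves $(\rho u')'=\kappa^2\rho u$ as a function of $x$ between the hard walls. Its boundary values are at most $g_\kappa(x',x')\le C/\kappa$, because the decaying solutions are monotone.

Let $v$ be the positive even solution of this equation, which increases with $|x|$. Integrating twice and using Eq. (5) gives $v(a+w)\ge v(a)(1+c\kappa^2D^2)$. The maximum principle then shows that, in the window,

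$$\Delta g_\kappa\le\frac C\kappa\,\frac{v(a)}{v(a+w)}\le\frac{C}{\kappa(1+\kappa^2D^2)} .$$

Consequently

$$\int_0^\infty\frac{\Delta p_t}{t}\,dt=\int_0^\infty2\kappa\,\Delta g_\kappa\,d\kappa\le\frac CD .$$

The function $\Delta p_t$ is a nonnegative solution of the free heat equation within unit distance of the window. The parabolic Harnack inequality [15] therefore gives $\Delta p_{q\beta}\le C\Delta p_t$ at the same points, for all $q\ge1$ and $t\in[(q+1)\beta,(q+2)\beta]$. It follows that $\sum_q\Delta p_{q\beta}/q\le C/D$.

The kernels in the other two directions are each at most $Cq^{-1/2}$, so

$$0\le\sum_q\big(K_{q\beta}^\infty-K_{q\beta}\big)\le C/D .\tag{12}$$

Since $r\le\sqrt3\,\ell$, we have $1/D\le C\delta/(1+r)$. Equations (1), (11) and (12) now give Eq. (8).

**Counting the atoms.** We have $\bar N\le\sum_qZ_1(q)Z_2(q)Z_3(q)$, where $Z_i(q)$ is the one-dimensional single-particle partition function at inverse temperature $q\beta$.

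Cutting the line and imposing Neumann conditions on $u$ can only lower the eigenvalues. Each piece then has one zero mode, and its gap obeys two elementary bounds.

1. On any interval the gap is at least $(\int\rho\int\rho^{-1})^{-1}$. This follows from $|u(y)-u(y')|^2\le\int\rho^{-1}\int\rho|u'|^2$.
2. On an interval of length $d$ between consecutive half-integers, the gap is at least $c/d^2$. There $\rho$ is within a constant factor of a monotone function. If $y_*$ is the end at which that function is largest, then $\rho(y)|u(y)-u(y_*)|^2\le Cd\int\rho|u'|^2$, and we integrate over $y$.

We claim that the number of levels of one wall below the energy $E$ satisfies

$$\mathcal N(E)\le C\Lambda(1+\sqrt E)\ln(2+D^2E).\tag{13}$$

The second gap bound gives $\mathcal N(E)\le Cw(1+\sqrt E)$. With Eq. (4), this proves the claim for $E\ge1/D$.

For $E<1/D$, cut the wall at

$$y=w-\frac7\gamma\ln(2+C'D\sqrt E),$$

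where $C'$ is a large constant. If $y\le0$, the preceding bound already suffices. Otherwise Eq. (4) gives $\int_0^y\rho^{\pm1}<E^{-1/2}$, since $E^{-1/2}>\delta^{-1/2}\gg\Lambda^2$. By the first gap bound, $[0,y]$ has only one level below $E$. By the second, the rest has at most $C(w-y+1)$ such levels. This proves Eq. (13).

Each wall contributes $\int_0^\infty e^{-s}\mathcal N(s/q\beta)\,ds$ to $Z_i$, and the flat part contributes at most $1+2a_i/\sqrt q$. Thus

$$Z_i(q)\le\frac{L_i}{\sqrt q}+C\Lambda\ln\!\Big(2+\frac{D^2}q\Big)\qquad(q\ge1).\tag{14}$$

With hard outer walls, the inequality in the first gap bound and Eq. (4) put the lowest level above $c/D^2$. For $q>D^2$ we therefore have $Z_i(q)\le C\Lambda e^{-cq/D^2}$, and these terms add at most $C\Lambda^3D^2$ atoms.

For $q\le D^2$ we multiply out Eq. (14). The terms containing three, two, one and none of the $L_i$ sum to at most

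$$n_{\rm c}L_1L_2L_3,\qquad C\Lambda L_1L_2\ln^2D,\qquad C\Lambda^2L_1D,\qquad C\Lambda^3D^2,$$

respectively. Since $L_1\le D$, this gives Eq. (9). ∎

**Other observables.** By Wick's theorem, every normally ordered $k$-body correlation function in $\Omega$ at $\mu=0$ is reproduced within a factor $(1\pm C\delta)^k$.

The same trap also resolves the approach to the transition. The local density deficit is

$$\Delta n=n(\mu{=}0)-n(\mu)=\sum_q(1-e^{q\beta\mu})K_{q\beta}(\mathbf r,\mathbf r).$$

Equations (11) and (12) give $\Delta n=\Delta n^{\rm hom}[1+O(\delta)]+O(\delta/\ell)$. Near the transition $\Delta n^{\rm hom}\simeq1/\xi$, where $\xi=|\mu|^{-1/2}$ is the correlation length. So for $1\ll\xi\le\ell$, both $\Delta n$ and the decay of $G$ over distances of order $\xi$ have relative error $O(\delta)$.

**Fixed atom number.** The result does not depend on an external particle reservoir. Following the idea behind the Maxwell-demon ensemble [16], we add one small, disconnected well with its lowest level exactly at $\mu$. We make it tight enough that its excited levels hold at most one atom on average.

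Let $N'$ count the atoms in all modes except this lowest level. In the grand-canonical distribution $P$, it is a sum of independent geometric variables with total mean at most $M=\bar N+1$. The canonical distribution of $N$ atoms is exactly $P$ conditioned on $N'\le N$.

Geometric variables are memoryless, so the conditioning multiplies the $q$th term of Eq. (1) in $\Omega$ by

$$\omega_q=\frac{P(N'\le N-q)}{P(N'\le N)}\le1 .$$

Choose $\theta$ with $e^\theta-1=1/(2M)$, so that $\theta\ge1/(3M)$. In terms of the mean occupations $\bar n_k$,

$$\langle e^{\theta N'}\rangle=\prod_k\big(1-\bar n_k/2M\big)^{-1}\le2 .$$

Hence $P(N'>3\Lambda M)\le2\delta$. If $N\ge D^2+3\Lambda M$, then $\omega_q\ge1-2\delta$ for all $q\le D^2$. The terms with $q>D^2$ sum to at most $C/D$.

Equation (8) therefore also holds at fixed $N$. For the rod, it is enough to have

$$N=C\,(\ell/\delta)^2\ln^4(1/\delta).\tag{15}$$

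## Limits on all traps

Two lower bounds put this result in context. They use only the coherence between two distant regions, so they apply however thin the window is.

**Theorem 2.**

*(a) Consider a grand-canonical ideal gas with $V\ge\mu$ everywhere. If $G\ge1/(2\ell)$ for some pair of points at distance $\ell\ge2$, then $\bar N\ge c\ell^3$.*

*(b) Consider $N$ bosons in thermal equilibrium with $H=-\sum_i\nabla_i^2+U(\mathbf r_1,\dots,\mathbf r_N)$. Here $U$ is real, symmetric and bounded below, hard cores and hard walls are allowed, and $\operatorname{tr}e^{-\beta H}<\infty$. If two normalized orbitals $f_1,f_2$ are supported on opposite sides of a slab of thickness $\ell$, then*

$$|\langle a^\dagger(f_1)a(f_2)\rangle|\le Ne^{-\pi\ell^2/N}.\tag{16}$$

The proofs are in Box 2. Part (a) covers harmonic traps, power-law traps and boxes of any shape, as long as the gas is nowhere supercritical in the local density approximation. Within this class the box exponent is optimal. Our trap escapes the bound because its wells dip below $\mu$, while zero-point motion keeps every level above $\mu$.

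For part (b), suppose that the coherence is at least $c\ell^{-\sigma}$. Critical correlations have $\sigma=1$ in the ideal gas and $\sigma=1+\eta$ in the interacting one, where $\eta$ is the anomalous dimension. Either $N\ge\ell^2$, or we can bound the prefactor in Eq. (16) by $\ell^2$. In both cases

$$N\ge(1-o(1))\,\frac{\pi\ell^2}{(2+\sigma)\ln\ell}.\tag{17}$$

Equations (15) and (17) show that, for the ideal gas, **the optimal exponent is exactly 2**.

More generally, a window must itself hold about $n_{\rm c}|\Omega|$ atoms. At fixed accuracy, the least atom number for any cuboid window is therefore $n_{\rm c}|\Omega|+(\ell/\lambda)^2$, up to constant and logarithmic factors.

### Box 2: The cost of coherence

**(a) Potentials above the chemical potential.** Write $Q_q=e^{q\beta\mu}K_{q\beta}$. The Feynman–Kac formula gives $0\le Q_q\le q^{-3/2}e^{-\pi r^2/q}$.

At $r=\ell$ this bound increases with $q$ for $q\le\ell^2$. These terms therefore contribute at most $e^{-\pi}/\ell$ to $G$.

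For $q>\ell^2\ge4$, choose $q_1,q_2\ge q/4$ with $q=q_1+1+q_2$, and write

$$Q_q(\mathbf r,\mathbf r')=\iint Q_{q_1}(\mathbf r,\mathbf x)\,Q_1(\mathbf x,\mathbf y)\,Q_{q_2}(\mathbf y,\mathbf r')\,d\mathbf x\,d\mathbf y .$$

Since $Q_1$ is a positive operator, $2Q_1(\mathbf x,\mathbf y)\le Q_1(\mathbf x,\mathbf x)+Q_1(\mathbf y,\mathbf y)$. Also $\operatorname{tr}Q_1\le\bar N$. The region $|\mathbf x-\mathbf y|\le2$ thus contributes at most $Cq^{-3}\bar N$.

The remaining region contributes at most

$$8q^{-3/2}\int_{|\mathbf x|>2}e^{-\pi|\mathbf x|^2}d\mathbf x<2\times10^{-4}\,q^{-3/2}.$$

Summing over $q$ gives $G\le0.05/\ell+C\bar N/\ell^4$, which proves the claim. ∎

**(b) Arbitrary traps and interactions.** We adapt the imaginary gauge transformation of McBryan and Spencer and of Koma and Tasaki [17]. A related bound on the size of trapped condensates was given by Fischer [18].

Let the slab be $0<x<\ell$, with $f_1$ on its left. Define

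$$\Phi=\sum_i\min(\max(x_i,0),\ell),\qquad T_t=e^{\theta\Phi}e^{-tH}e^{-\theta\Phi}.$$

As a quadratic form, $\operatorname{Re}(e^{\theta\Phi}He^{-\theta\Phi})\ge H-N\theta^2$.

Let $E_1\le E_2\le\dots$ be the eigenvalues of $H$, and let $s_1\ge s_2\ge\dots$ be the singular values of $T_\beta$. On the $k$th antisymmetric tensor power, the generator of $T_t$ has real part at least $\sum_{i\le k}(E_i-N\theta^2)$. The norm of that tensor power of $T_\beta$ is $s_1\cdots s_k$, so

$$s_1\cdots s_k\le\prod_{i\le k}e^{-\beta(E_i-N\theta^2)}\qquad\text{for every }k .$$

Such inequalities between partial products of decreasing nonnegative sequences imply the corresponding inequalities between partial sums [19]. Hence $\|T_\beta\|_1\le e^{\beta N\theta^2}\operatorname{tr}e^{-\beta H}$.

The operator $A=a^\dagger(f_1)a(f_2)$ satisfies $\|A\|\le N$ and $e^{\theta\Phi}Ae^{-\theta\Phi}=e^{-\theta\ell}A$. Therefore

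$$|\langle A\rangle|=e^{-\theta\ell}\,\frac{|\operatorname{tr}AT_\beta|}{\operatorname{tr}e^{-\beta H}}\le Ne^{-\theta\ell+\beta N\theta^2}.$$

Choosing $\theta=\ell/(2\beta N)$ gives Eq. (16). ∎

## Outlook

Shaping the walls of a box can reduce the required atom number by a further power of $\ell/\lambda$, and this is the last power available. Two questions remain open.

The first is practical. The walls need structure on the scale of $\lambda$, which is about $0.6\,\mu$m for $^{87}$Rb at 100 nK. Their lowest level lies at an energy of order $k_{\rm B}T(\lambda/D)^2$, so the potential must be controlled as finely as the floor of an ordinary box of side $D$. Our theorem is a scaling result with unoptimized constants. It does not tell us at what atom number these walls first outperform hard ones.

The second concerns interactions. The bound (17) includes them, but Theorem 1, like the two formulas of Ref. [2] quoted at the start, is for the ideal gas. The wells in the walls are densely occupied, so interactions matter more there than in the window.

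For a contact coupling $g$, the external potential $V-2gn(\mathbf r)$, with $n$ the ideal-gas density in our trap, makes our grand-canonical state an exact solution of the Hartree–Fock equations. That approximation omits the fluctuations responsible for $\nu\approx0.67$. Since the wall acts as a change of coordinates, we conjecture that a wall tuned locally to criticality also hides the boundary at the interacting transition. We have not proved this.
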